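\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\SS{S^1\times S^2}

\begin{document}

\title{Finite Dehn fillings of knot exteriors in $S^1\times S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which spherical $3$-manifolds are obtained by Dehn surgery on a knot in $\SS$. All lens spaces and prism manifolds occur, a tetrahedral manifold occurs exactly when $9$ divides the order of its first homology, no octahedral manifold occurs, and exactly one icosahedral manifold occurs. The knot can be chosen so that the surgery has distance $1$ if and only if the manifold bounds a rational homology ball. For hyperbolic knots the cyclic, dihedral and icosahedral types are realized, and only one tetrahedral manifold is left undecided.
\end{abstract}

\maketitle

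\section{Introduction}

In this paper $M$ is a compact connected orientable $3$-manifold bounded by one torus. We write $M(\alpha)$ for its Dehn filling along a slope $\alpha$, and $\Delta(\alpha,\beta)$ for the distance between two slopes. Manifolds are compared up to homeomorphism, regardless of orientation.

A closed $3$-manifold with finite fundamental group is spherical. It is either a lens space, among which we count $S^3$ but not $\SS$, or a Seifert fibered space $S^2(2,2,b)$, $S^2(2,3,3)$, $S^2(2,3,4)$ or $S^2(2,3,5)$. These are the \textit{cyclic}, \textit{dihedral}, \textit{tetrahedral}, \textit{octahedral} and \textit{icosahedral} types. Within each of the last three types, a manifold is determined by the order of its first homology. Following \cite{CP}, $T_m$ is the tetrahedral manifold with $|H_1|=3m$ and $I_m$ is the icosahedral manifold with $|H_1|=m$.

Boyer, Gordon and Zhang \cite{BGZ} proved that $\Delta(\alpha,\beta)=1$ whenever $M$ is hyperbolic, $M(\alpha)$ is spherical and $M(\beta)$ is reducible. Kang \cite{K} showed that $M(\alpha)$ can then be of any of the five types. The next question is which manifolds can be paired with a given reducible filling. We consider $\SS$, the one reducible manifold that is prime. Call $Y$ \textit{realizable} if $M(\alpha)=Y$ and $M(\beta)=\SS$ for some $M$, not necessarily hyperbolic. Call it \textit{realizable at distance $1$} if this can be done with $\Delta(\alpha,\beta)=1$.

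The following was known.

(1) Lisca \cite{Li} classified the lens spaces that bound rational homology balls. Rasmussen observed that all of them are realizable at distance $1$, by Berge--Gabai knots. See \cite{Gr} and \cite{BBL}. The second of these papers also contains hyperbolic examples.

(2) Lecuona \cite{Lec} treated the rational ball problem for Seifert fibered spaces with complementary legs. Choe and Park \cite{CP} solved it for all spherical manifolds. We use this part of their theorem: \textit{the tetrahedral, octahedral and icosahedral manifolds bounding smooth rational homology balls are exactly $T_3$, $T_{27}$ and $I_{49}$}.

(3) Kang \cite[Section 6]{K} noticed that some hyperbolic manifolds constructed by Lee \cite{Lee} have an icosahedral filling at distance $1$ from an $\SS$ filling.

We prove the following three theorems.

\begin{theorem}\label{main1}
A spherical manifold is realizable if and only if it is cyclic, dihedral, tetrahedral with $|H_1|$ divisible by $9$, or $I_{49}$.
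\end{theorem}

\begin{theorem}\label{main2}
For a spherical manifold $Y$ the following are equivalent.
\begin{itemize}
\item[(1)] $Y$ is realizable at distance $1$.
\item[(2)] $Y$ bounds a rational homology ball made of one $0$-handle, one $1$-handle and one $2$-handle.
\item[(3)] $Y$ bounds a smooth rational homology ball.
\end{itemize}
\end{theorem}

\begin{theorem}\label{main3}
Suppose that $M(\beta)=\SS$ and that $M(\alpha)$ is spherical.
\begin{itemize}
\item[(1)] If $M$ is hyperbolic, then $M(\alpha)$ is cyclic, dihedral, $T_{27}$ or $I_{49}$.
\item[(2)] The cyclic and dihedral types each occur for infinitely many hyperbolic $M$.
\item[(3)] The icosahedral type occurs, and it occurs only for hyperbolic $M$.
\end{itemize}
\end{theorem}

These results fall short of a classification of reducible and finite fillings. They say nothing about separating spheres, where the problem includes the Cabling Conjecture. They classify the manifolds and not the knots, and we do not know whether $T_{27}$ occurs for a hyperbolic $M$. The hard obstructions are those of \cite{BGZ} and \cite{CP}. Our contribution is to show that these, together with an analysis of non-hyperbolic exteriors, give the exact answer. The key step is Lemma \ref{transplant}, which moves Rasmussen's knots into a neighborhood of an arbitrary knot.

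Section 2 deals with cyclic fillings and contains the general lemmas. Sections 3 to 6 take the other four types in turn, and the three theorems are deduced at the end of Section 6.

We write $S^2(r_1,r_2,r_3)$ with fractions $r_i$ when we wish to record unnormalized Seifert invariants rather than orders. For coprime $c,n$ with $n\geq2$, let $E(n,c)$ be the exterior of a regular fiber in the Seifert fibration of $\SS$ with invariants $c/n$ and $-c/n$. Its filling along the fiber slope is a connected sum of two lens spaces of order $n$. Its other fillings are exactly the spaces $S^2(c/n,-c/n,a/b)$ with $a/b\in\Q$; compare \cite[Section 4]{EOT}.

\section{Cyclic Dehn fillings}

In this section we realize lens spaces and prove the lemmas needed for the other types. When $M(\beta)=\SS$, we denote by $K$ the core of the filling solid torus and by $w\geq0$ its winding number.

\begin{lemma}\label{homology}
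Suppose that $M(\beta)=\SS$ and that $M(\alpha)$ is a rational homology sphere. Then $w\neq0$, $H_1(M)\cong\Z\oplus\Z_w$, and
$$|H_1(M(\alpha))|=w^2\Delta(\alpha,\beta).$$
Moreover, a rational homology sphere is realizable at distance $1$ if and only if it bounds a rational homology ball with exactly one handle of each index $0,1,2$ and no others.
\end{lemma}

\begin{proof}
The exact sequence of the pair $(\SS,M)$ contains
$$\Z\xrightarrow{\ \pm w\ }\Z\longrightarrow H_1(M)\longrightarrow\Z\longrightarrow0,$$
where the generator of the second $\Z$ maps to $\beta$. Thus $H_1(M)\cong\Z\oplus\Z/w\Z$, with $\beta$ generating the second summand. Since $b_1(M)=1$, we have $w\neq0$. The first coordinate of $\alpha$ is $\pm w\Delta(\alpha,\beta)$, which gives the order of $H_1(M(\alpha))$.

The manifolds obtained from $\SS$ by surgery of distance $1$ are the boundaries of the manifolds obtained by attaching one $2$-handle to $S^1\times B^3$. Such a $4$-manifold is a rational homology ball exactly when the attaching circle has $w\neq0$.
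\end{proof}

For distinct slopes $\gamma,\delta$ on a torus, let $L[\gamma,\delta]$ be the lens space formed from two solid tori with meridians $\gamma$ and $\delta$. The result of Lisca and Rasmussen quoted in the introduction reads as follows.

\begin{lemma}[\cite{Li, Gr, BBL}]\label{BG}
Let $L$ be a lens space bounding a smooth rational homology ball. Then there is a knot in a solid torus $V_0$ with a distance $1$ surgery that yields a solid torus $V_1$, such that the meridians $m_0$ of $V_0$ and $m_1$ of $V_1$ satisfy $L[m_0,m_1]\cong L$.
\end{lemma}

For $L=S^3$ the knot is the core of $V_0$. The next lemma does not assume that $Y$ is spherical. For $M=E(n,c)$, the existence of the cobordism in its proof is due to Lecuona \cite{Lec}.

\begin{lemma}\label{transplant}
If $Y$ is realizable and bounds a smooth rational homology ball, then $Y$ is realizable at distance $1$.
\end{lemma}

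\begin{proof}
Write $Y=M(\alpha)=M\cup V$ and $\SS=M(\beta)=M\cup U$, where $U$ and $V$ are the filling solid tori. Put $T=\partial M$ and $W=S^1\times B^3$, and decompose
$$\partial W=M\cup(T\times[0,1])\cup U.$$
By Lemma \ref{homology}, the inclusions of $M$ and of $U$ into $W$ induce isomorphisms on rational homology. Glue $V\times[0,1]$ to $W$ along $T\times[0,1]$, with the meridian of $V$ going to $\alpha$. The result is a cobordism $Z$ between $Y$ and $L=U\cup V=L[\beta,\alpha]$. By excision, $H_*(Z,Y;\Q)\cong H_*(W,M;\Q)=0$, and likewise $H_*(Z,L;\Q)=0$. Hence $L$ also bounds a smooth rational homology ball.

Take $V_0,V_1,m_0,m_1$ as in Lemma \ref{BG}, so that $L[m_0,m_1]\cong L[\beta,\alpha]$. An ordered pair of slopes at distance $a$ has the form $((1,0),(b,a))$ in a suitable basis. Up to homeomorphisms of the torus, the pair is determined by $\pm b$ modulo $a$, and reversing its order replaces $\pm b$ by $\pm b^{-1}$. On the other hand, $L(a,b)\cong L(a,b')$ only if $b'\equiv\pm b^{\pm1}\pmod a$. So some homeomorphism $h\colon\partial V_0\to T$ carries either $(m_0,m_1)$ or $(m_1,m_0)$ to $(\beta,\alpha)$.

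Glue $V_0$ and $V_1$ in turn to $M$ by $h$. One of the two resulting manifolds is $\SS$ and the other is $Y$. They differ by a surgery of distance $1$ on a knot in $V_0$, and the exterior of that knot in $M\cup_hV_0$ is the manifold we want.
\end{proof}

We now turn to larger distances.

\begin{lemma}\label{seifert}
Suppose that $M(\beta)=\SS$ and that $M(\alpha)$ is spherical. Assume that $M$ is Seifert fibered or that $\Delta(\alpha,\beta)\geq2$. Then $M(\alpha)$ is cyclic, dihedral, or tetrahedral with $|H_1|$ divisible by $9$.
\end{lemma}

\begin{proof}
If $M$ were reducible, it would have a closed prime summand other than $S^3$. This would be a summand of both $\SS$ and $M(\alpha)$, which is impossible. So $M$ is irreducible.

\textit{Case 1: $M$ is Seifert fibered.} If $M$ is a solid torus, then $M(\alpha)$ is a lens space. Otherwise we claim that $M$ is some $E(n,c)$.

If $\beta$ is not the fiber slope, the fibration extends over $\SS$ with $K$ as a fiber. Every Seifert fibration of $\SS$ has base $S^2$ and invariants $c/n,-c/n$ for some $n\geq1$. As $M$ is not a solid torus, $n\geq2$ and $K$ is a regular fiber.

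If $\beta$ is the fiber slope, then $M(\beta)$ is a connected sum with one nontrivial lens space for each exceptional fiber, and with two copies of $\SS$ for each handle of the base or one for each crosscap \cite{H}. So the base is a M\"obius band and there are no exceptional fibers. Then $M$ is the twisted $I$-bundle over the Klein bottle, which is $E(2,1)$. This proves the claim.

Since $M(\alpha)$ is irreducible, it equals $S^2(c/n,-c/n,a/b)$ with $a,b$ coprime and $b\geq1$, and its first homology has order $n^2|a|$. It is spherical only if $b=1$, or $n=2$, or $(n,b)=(3,2)$. The conclusion holds in each case.

\textit{Case 2: $M$ is not Seifert fibered and $\Delta(\alpha,\beta)\geq2$.} We use induction on the maximal number of disjoint, pairwise non-parallel essential tori in $M$. By \cite[Theorem 1]{BGZ}, $M$ is not hyperbolic. So by Thurston's hyperbolization theorem it contains an essential torus $F$. This torus separates because $H_1(M(\alpha))$ is finite. Write $M=A\cup_FB$ with $\partial M\subset B$.

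Neither filling has $\Z^2$ in its fundamental group, so $F$ compresses in both $B(\alpha)$ and $B(\beta)$. As $\Delta(\alpha,\beta)\geq2$, \cite[Theorem 2.0.1]{CGLS} shows that $B$ is a cable space, with winding number $t\geq2$, say. By \cite[Lemma 7.2]{Go}, $F$ compresses only in the fillings of $B$ at distance at most $1$ from the cabling slope, and those at distance exactly $1$ are solid tori. Neither $\alpha$ nor $\beta$ can be the cabling slope, again because $\Delta(\alpha,\beta)\geq2$.

Hence $B(\alpha)$ and $B(\beta)$ are solid tori. Their meridians $\alpha',\beta'$ satisfy $\Delta(\alpha',\beta')=t^2\Delta(\alpha,\beta)\geq2$ by \cite[Lemma 3.3]{Go}. Now $A(\alpha')=M(\alpha)$ and $A(\beta')=\SS$, so either Case 1 or the induction hypothesis applies to $A$.
\end{proof}

\begin{lemma}\label{braid}
Suppose that $M(\beta)=\SS$ and that $M(\alpha)$ is spherical. Then the interior of $M$ is the mapping torus of a homeomorphism of the $w$-punctured sphere which permutes the punctures transitively.
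\end{lemma}

\begin{proof}
Ni and Vafaee \cite{NV} proved that a knot in $\SS$ with an L-space surgery has fibered exterior, and spherical manifolds are L-spaces. The boundary slope of the fiber is torsion in $H_1(M)$, so it is $\beta$. The fibration therefore extends over $\SS$, with $K$ transverse to the fibers. A connected fiber of $\SS$ is a sphere generating $H_2$, so it meets $K$ in $w$ points. These are permuted transitively because $K$ is connected.
\end{proof}

Our hyperbolic examples are fillings of the exterior $N$ of the three-component alternating chain link. Martelli and Petronio classified the exceptional fillings of $N$, and we only select entries from their tables. In their coordinates we need the following.

\begin{lemma}[\cite{MP}]\label{magic}
The manifold $N$ has the following properties.
\begin{itemize}
\item[(1)] $N(p/q,r/s)$ is hyperbolic unless one of the slopes lies in $\{\infty,-3,-2,-1,0\}$, or the unordered pair of slopes is $\{1,1\}$, $\{-4,-1/2\}$ or $\{-3/2,-5/2\}$.
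\item[(2)] $N(p/q,r/s,\infty)$ is a union of two solid tori, with first homology $\Z/(pr-qs)\Z$.
\item[(3)] $N(p/q,r/s,-1)=S^2\bigl(\frac12,\frac{-q}{p+3q},\frac{-s}{r+3s}\bigr)$ if neither $p/q$ nor $r/s$ equals $-3$.
\end{itemize}
\end{lemma}

For coprime $p,q$ with $-3<p/q<-2$, put $M_{p,q}=N(p/q,q/p)$. Then $-1/2<q/p<-1/3$, so $M_{p,q}$ is hyperbolic by (1). By (2), $M_{p,q}(\infty)=\SS$. By (3),
\begin{equation}\label{family}
M_{p,q}(-1)=S^2\Bigl(\frac12,\ \frac{-q}{p+3q},\ \frac{-p}{3p+q}\Bigr).
\end{equation}
The first homology of this space has order
$$|(p+3q)(3p+q)-2q(3p+q)-2p(p+3q)|=(p-q)^2.$$
Since $\Delta(-1,\infty)=1$, Lemma \ref{homology} gives $H_1(M_{p,q})\cong\Z\oplus\Z_{|p-q|}$.

\begin{theorem}\label{cyclic}
Every lens space is realizable. Infinitely many hyperbolic manifolds have both an $\SS$ filling and a lens space filling.
\end{theorem}

\begin{proof}
Both statements are known \cite{BBL}. For the first, take $M$ to be a solid torus. For the second, take $M_{1-3q,q}$ with $q\geq2$. Here $p+3q=1$, so \eqref{family} is a lens space, and the manifolds are distinguished by $|p-q|=4q-1$.
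\end{proof}

\section{Dihedral Dehn fillings}

In this section we realize all prism manifolds, and infinitely many of them by hyperbolic manifolds.

\begin{lemma}\label{Dlemma}
For odd $q\geq3$, the manifold $M=M_{2-3q,q}$ is hyperbolic and has the fillings
\begin{itemize}
\item[(1)] $M(\infty)=\SS$;
\item[(2)] $M(-1)=S^2(2,2,8q-6)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $p=2-3q$. Then $p$ and $q$ are coprime because $q$ is odd, and $p/q=-3+2/q$ lies between $-3$ and $-2$. We have $p+3q=2$ and $3p+q=6-8q$, so (2) follows from \eqref{family}.
\end{proof}

\begin{theorem}\label{dihedral}
Every dihedral manifold is realizable. Infinitely many hyperbolic manifolds have both an $\SS$ filling and a dihedral filling.
\end{theorem}

\begin{proof}
By moving integers into the third Seifert invariant, any dihedral manifold can be written as $S^2(1/2,-1/2,a/b)$. This is a filling of $E(2,1)$. The manifolds of Lemma \ref{Dlemma} are pairwise distinct, since their first homology groups are $\Z\oplus\Z_{4q-2}$.
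\end{proof}

\section{Tetrahedral Dehn fillings}

In this section we determine the realizable tetrahedral manifolds.

\begin{lemma}\label{Tlemma}
A tetrahedral manifold with $|H_1|$ divisible by $9$ is a filling of $E(3,1)$.
\end{lemma}

\begin{proof}
Write the manifold as $S^2(c/3,c'/3,a/2)$. Then $|H_1|=3\,|2(c+c')+3a|$, so $3$ divides $c+c'$. Neither $c$ nor $c'$ is divisible by $3$. After reordering and moving integers into the last invariant, we may take $c=1$ and $c'=-1$.
\end{proof}

\begin{theorem}\label{tetrahedral}
A tetrahedral manifold $Y$ is realizable if and only if $9$ divides $|H_1(Y)|$. If $Y$ is realized by a hyperbolic manifold, then $Y=T_{27}$.
\end{theorem}

\begin{proof}
The condition is sufficient by Lemma \ref{Tlemma}. Conversely, let $Y=M(\alpha)$ and $\SS=M(\beta)$. If $\Delta(\alpha,\beta)\geq2$, apply Lemma \ref{seifert}. If $\Delta(\alpha,\beta)=1$, then $Y$ bounds a rational homology ball by Lemma \ref{homology}. So $Y$ is $T_3$ or $T_{27}$ by \cite{CP}, and $|H_1(Y)|$ is $9$ or $81$.

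Now let $M$ be hyperbolic. Then $\Delta(\alpha,\beta)=1$ by \cite{BGZ}, and we must exclude $T_3$. In that case $w=3$ by Lemma \ref{homology}. The mapping class group of the $3$-punctured sphere is finite, so Lemma \ref{braid} makes $M$ Seifert fibered, a contradiction.
\end{proof}

\section{Octahedral Dehn fillings}

Kang's octahedral examples \cite[Section 5]{K} have reducible fillings that are connected sums. The filling $\SS$ is impossible, even without hyperbolicity.

\begin{theorem}\label{octahedral}
No octahedral manifold is realizable.
\end{theorem}

\begin{proof}
Suppose that $M(\beta)=\SS$ and $M(\alpha)=S^2(a/2,b/3,c/4)$. Lemma \ref{seifert} gives $\Delta(\alpha,\beta)=1$, so $|H_1(M(\alpha))|$ is a square by Lemma \ref{homology}. But this order is $2\,|6a+4b+3c|$ with $c$ odd, which is twice an odd number.
\end{proof}

\section{Icosahedral Dehn fillings}

In this section we show that Lee's manifolds already give the only realizable icosahedral manifold. We then prove the theorems of the introduction.

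\begin{theorem}\label{icosahedral}
The manifold $I_{49}$ is realizable, and no other icosahedral manifold is. Every $M$ realizing $I_{49}$ is hyperbolic.
\end{theorem}

\begin{proof}
Suppose that $M(\beta)=\SS$ and that $M(\alpha)$ is icosahedral. By Lemma \ref{seifert}, $\Delta(\alpha,\beta)=1$ and $M$ is not Seifert fibered. Lemma \ref{homology} and \cite{CP} then give $M(\alpha)=I_{49}$ and $w=7$. Such an $M$ exists by \cite[Section 6]{K}.

Let $\phi$ be the monodromy given by Lemma \ref{braid}. It is not periodic, since $M$ is not Seifert fibered. Suppose that $\phi$ preserves a nonempty system of disjoint essential curves. Let $D$ be an innermost disk bounded by one of them, containing $k$ punctures, so that $2\leq k\leq5$. The disks $\phi^i(D)$ are all innermost, so any two are equal or have disjoint interiors. By transitivity they contain all the punctures. Thus $k$ divides $7$, which is impossible. By the Nielsen--Thurston classification $\phi$ is pseudo-Anosov, and so $M$ is hyperbolic by Thurston's theorem on mapping tori.
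\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main3}]
Combine Theorems \ref{cyclic}, \ref{dihedral}, \ref{tetrahedral}, \ref{octahedral} and \ref{icosahedral}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Conditions (1) and (2) are equivalent by Lemma \ref{homology}, and (2) implies (3). Assume (3). By \cite{CP}, $Y$ is cyclic, dihedral, $T_3$, $T_{27}$ or $I_{49}$. Each of these is realizable by Theorem \ref{main1}, so Lemma \ref{transplant} gives (1).
\end{proof}

\begin{thebibliography}{CGLS}

\bibitem[BBL]{BBL} K. L. Baker, D. Buck and A. G. Lecuona, \textit{Some knots in $S^1\times S^2$ with lens space surgeries}, Comm. Anal. Geom. \textbf{24} (2016); arXiv:1302.7011.

\bibitem[BGZ]{BGZ} S. Boyer, C. McA. Gordon and X. Zhang, \textit{Reducible and finite Dehn fillings}, J. Lond. Math. Soc. \textbf{79} (2009); arXiv:0710.3786.

\bibitem[CP]{CP} D. H. Choe and K. Park, \textit{Spherical $3$-manifolds bounding rational homology balls}, Michigan Math. J. \textbf{70} (2021); arXiv:1803.08749.

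\bibitem[CGLS]{CGLS} M. Culler, C. McA. Gordon, J. Luecke and P. B. Shalen, \textit{Dehn surgery on knots}, Ann. of Math. \textbf{125} (1987).

\bibitem[EOT]{EOT} J. B. Etnyre, B. Ozbagci and B. Tosun, \textit{Symplectic rational homology ball fillings of Seifert fibered spaces}, arXiv:2408.09292.

\bibitem[Go]{Go} C. McA. Gordon, \textit{Dehn surgery and satellite knots}, Trans. Amer. Math. Soc. \textbf{275} (1983).

\bibitem[Gr]{Gr} J. E. Greene, \textit{The lens space realization problem}, Ann. of Math. \textbf{177} (2013).

\bibitem[H]{H} W. Heil, \textit{Elementary surgery on Seifert fiber spaces}, Yokohama Math. J. \textbf{22} (1974).

\bibitem[K]{K} S. Kang, \textit{Examples of reducible and finite Dehn fillings}, J. Knot Theory Ramifications \textbf{19} (2010); arXiv:0910.2408.

\bibitem[Lec]{Lec} A. G. Lecuona, \textit{Complementary legs and rational balls}, Michigan Math. J. \textbf{68} (2019).

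\bibitem[Lee]{Lee} S. Lee, \textit{Toroidal Dehn surgeries on knots in $S^1\times S^2$}, J. Knot Theory Ramifications \textbf{14} (2005).

\bibitem[Li]{Li} P. Lisca, \textit{Lens spaces, rational balls and the ribbon conjecture}, Geom. Topol. \textbf{11} (2007).

\bibitem[MP]{MP} B. Martelli and C. Petronio, \textit{Dehn filling of the ``magic'' $3$-manifold}, Comm. Anal. Geom. \textbf{14} (2006).

\bibitem[NV]{NV} Y. Ni and F. Vafaee, \textit{Null surgery on knots in L-spaces}, Trans. Amer. Math. Soc. \textbf{372} (2019).

\end{thebibliography}

\end{document}
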